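\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem*{mainconj}{The Blokhuis--Seress Conjecture}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dir}{dir}
\DeclareMathOperator{\val}{val}
\newcommand{\R}{\mathbb{R}}

\title[Directions and sumsets of symmetric sets]{On directions and sumsets of centrally symmetric point sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, for all $d\geq 2$ and $n\geq 2d$, the least number of directions spanned by a centrally symmetric $d$-dimensional set of $n$ points: it equals $2(d-1)\lfloor n/2\rfloor-d(d-2)$. This proves a conjecture of Blokhuis and Seress for centrally symmetric sets. We also obtain a sharp version of Freiman's lemma for such sets: if $A=-A$ is $d$-dimensional and contains the origin, then $|A+A|\geq(2d-1)|A|-2d^2+2d+2$. Both results come from one construction of non-crossing graphs on symmetric sets of rays.
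\end{abstract}

\maketitle

\section{Introduction}
A \emph{direction} of a finite set $F\subseteq\R^d$ is a parallel class of lines, one of which contains two points of $F$. We write $\dir(F)$ for the number of directions of $F$. In 1970, Scott \cite{Scott} asked how small this number can be for $n$ points that span the plane or three-dimensional space. Ungar \cite{Ungar} showed that the answer in the plane is $2\lfloor n/2\rfloor$. In dimension three, Pach, Pinchasi and Sharir \cite{PPS2} proved the lower bounds $2n-5$ for odd $n$ and $2n-7$ for even $n$, the first of which is sharp. They had earlier obtained the sharp bounds $2n-2$ and $2n-3$, respectively, for sets without three collinear points \cite{PPS1}. For arbitrary dimension, the following has been proposed.

\begin{mainconj}[\cite{BS}; see also \cite{PPS1}]
Let $F$ be a set of $n$ points that affinely spans $\R^d$ and has no three collinear points. Then $\dir(F)\geq(d-1)n-d(d-2)$.
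\end{mainconj}

Alon and Pinchasi \cite{AP} established the right order of magnitude by showing that every $d$-dimensional set of $n$ points has at least $dn/48$ directions. The standard examples attaining the conjectured value are iterated bipyramids over regular polygons with an even number of vertices. They are centrally symmetric, and our first result solves the problem exactly within this class.

\begin{thmx}[Corollary \ref{cor:exact}]\label{thm:A}
Let $d\geq2$ and $n\geq2d$. The minimum of $\dir(F)$ over all centrally symmetric sets $F$ of $n$ points that affinely span $\R^d$ equals
\[
2(d-1)\lfloor n/2\rfloor-d(d-2).
\]
In particular, the Blokhuis--Seress Conjecture holds for all centrally symmetric sets.
\end{thmx}

Collinear points are allowed in Theorem \ref{thm:A}, and $n$ need not be large in terms of $d$. The lower bound in fact requires less than symmetry: it suffices that some point lies between each point of $F$ and another one (Theorem \ref{thm:directions}). We do not settle the conjecture for arbitrary sets; Remark \ref{rem:general} explains where the argument stops.

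Our second result concerns sumsets. Freiman's lemma \cite{Freiman} states that a finite $d$-dimensional set $A$ satisfies $|A+A|\geq(d+1)|A|-\binom{d+1}{2}$. Difference sets are larger: Stanchescu \cite{Sta} conjectured that
\begin{equation}\label{eq:CL}
|A-A|\geq\Big(2d-2+\frac1{d-1}\Big)|A|-(2d^2-4d+3),
\end{equation}
and Conlon and Lim \cite{CL} proved this when $|A|$ is sufficiently large in terms of $d$. If $A=-A$, then the sumset and the difference set coincide, and we obtain bounds valid for sets of every size.

\begin{thmx}[Theorem \ref{thm:sumsets} and Proposition \ref{prop:sharp}]\label{thm:B}
Let $d\geq2$ and let $A=-A$ be a finite set that spans $\R^d$.
\begin{itemize}
\item[(i)] If $0\in A$, then $|A+A|\geq(2d-1)|A|-2d^2+2d+2$.
\item[(ii)] If $0\notin A$, then $|A+A|\geq(2d-2)|A|-2d^2+4d+1$.
\end{itemize}
Equality is attained in \textup{(i)} for every odd size from $2d+1$ to $6d-3$, and in \textup{(ii)} for every even size from $2d$ to $4d-4$.
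\end{thmx}

The bound in (i) exceeds the right-hand side of \eqref{eq:CL} for every admissible size, and for $d\geq3$ its leading coefficient is larger. The bound in (ii) is of interest for small sets, since \eqref{eq:CL} is better for large ones. When $A$ is the set of lattice points of the symmetric edge polytope of a graph, (i) is equivalent to a theorem of D'Al\`i, Juhnke-Kubitzke, K\"ohne and Venturello \cite{DJKV}; see Remark \ref{rem:gamma}.

Behind both theorems is a statement about rays: any $r$ rays that span $\R^d$ and are closed under negation can be joined by $(2d-3)r-2d(d-2)$ pairwise disjoint open two-dimensional cones. We prove a weighted form of this by projecting along a pair of opposite rays. The ideas of recording the fibers of a projection as weights, and of certifying distinct directions by a non-intersection property, appear in \cite{PPS1,PPS2}. Our lifting step uses the classical staircase triangulation of a product of simplices.

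Section \ref{sec:prelim} fixes notation and records two elementary estimates. The weighted construction occupies Section \ref{sec:graphs}. From it we deduce Theorem \ref{thm:A} in Section \ref{sec:directions} and Theorem \ref{thm:B} in Section \ref{sec:sumsets}.

\section{Preliminaries}\label{sec:prelim}
Throughout, $V$ is a finite-dimensional real vector space. For $X,Y\subseteq V$ we set $X\pm Y=\{x\pm y~:~x\in X,\ y\in Y\}$.

\subsection{Rays and arcs}
A \emph{ray} is a set $\R_{>0}\,v$ with $v\in V\setminus\{0\}$. Rays do not contain the origin, and distinct rays are disjoint. A set $R$ of rays is \emph{symmetric} if $-\rho\in R$ for every $\rho\in R$, and \emph{spanning} if its union spans $V$. A symmetric spanning set has at least $2\dim V$ elements.

If $\rho$ and $\sigma$ are rays with $\sigma\neq\pm\rho$, we call $\rho+\sigma$ the \emph{arc} between them. It is a relatively open two-dimensional cone. In particular, it is a union of rays and does not contain the origin.

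An \emph{oriented direction} of a finite set $F\subseteq V$ is a ray that meets $F-F$. There are exactly $2\dir(F)$ of these.

\subsection{Non-crossing graphs}
Let $R$ be a finite set of rays. By a \emph{graph on $R$} we mean a set $G$ of unordered pairs $\{\rho,\sigma\}\subseteq R$ with $\sigma\neq\pm\rho$, called edges.

\begin{definition}
A graph $G$ on $R$ is \emph{non-crossing} if the arcs of distinct edges are disjoint and none of these arcs meets a ray of $R$.
\end{definition}

A \emph{weight function} on $R$ is a map $w\colon R\to[1,\infty)$. We put $w(S)=\sum_{\rho\in S}w(\rho)$ for $S\subseteq R$, and define the \emph{value} of a graph $G$ by
\[
\val_w(G)=\sum_{\{\rho,\sigma\}\in G}\big(w(\rho)+w(\sigma)-1\big).
\]
If $w$ is identically $1$, the value is the number of edges.

\subsection{Basic estimates for sums}
The definition of the value is tailored to the first part of the next lemma.

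\begin{lemma}\label{lem:basic}
Let $\rho$ and $\sigma$ be rays with $\sigma\neq\pm\rho$, and let $X\subseteq\rho$ and $Y\subseteq\sigma$ be finite and nonempty.
\begin{itemize}
\item[(i)] The set $X+Y$ meets at least $|X|+|Y|-1$ rays, all of them contained in the arc $\rho+\sigma$.
\item[(ii)] One has $|X+X|\geq2|X|-1$ and $|X\cup(X+X)|\geq2|X|$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $X=\{\alpha_1u,\dots,\alpha_pu\}$ and $Y=\{\beta_1v,\dots,\beta_qv\}$, where $0<\alpha_1<\dots<\alpha_p$ and $\beta_1>\dots>\beta_q>0$. As $u$ and $v$ are linearly independent, the ray through $\alpha_iu+\beta_jv$ determines the ratio $\alpha_i/\beta_j$. Part (i) thus follows from
\[
\frac{\alpha_1}{\beta_1}<\dots<\frac{\alpha_p}{\beta_1}<\frac{\alpha_p}{\beta_2}<\dots<\frac{\alpha_p}{\beta_q}.
\]
Part (ii) follows from $\alpha_1<2\alpha_1<\alpha_1+\alpha_2<2\alpha_2<\dots<2\alpha_p$.
\end{proof}

\section{Existence of large non-crossing graphs}\label{sec:graphs}
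This section is concerned with the following result, on which the rest of the paper depends.

\begin{theorem}\label{thm:graph}
Let $\dim V=d\geq1$, let $R$ be a finite symmetric spanning set of rays in $V$, and let $w$ be a weight function on $R$. Then there is a non-crossing graph $G$ on $R$ with
\[
\val_w(G)\geq(2d-2)\,w(R)-|R|-2d(d-2).
\]
\end{theorem}

The proof is an induction on $d$. The weights are needed even if one only cares about the case $w\equiv1$, because several rays may be identified when the dimension drops.

We first set up the inductive step. Assume $d\geq2$, fix a ray $\lambda\in R$ and a vector $u\in\lambda$, and let $\pi\colon V\to V/\R u$ be the quotient map. Then
\[
R'=\{\pi(\rho)~:~\rho\in R\setminus\{\lambda,-\lambda\}\}
\]
is a symmetric spanning set of rays in $V/\R u$. For $\tau\in R'$ we define
\[
R_\tau=\{\rho\in R~:~\pi(\rho)=\tau\}\qquad\text{and}\qquad w'(\tau)=w(R_\tau).
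\]
The sets $R_\tau$ partition $R\setminus\{\lambda,-\lambda\}$, and $w'$ is a weight function on $R'$. Finally, let
\[
\ell=w(\lambda)+w(-\lambda)\geq2.
\]

For $\tau\in R'$, the preimage $\pi^{-1}(\tau)$ is an open half-plane bounded by $\R u$. If $a$ is any point of it, then each ray in this half-plane contains exactly one vector of the form $a+su$ with $s\in\R$. The graph $G$ will have two kinds of edges: those inside one half-plane, and those joining two half-planes.

\begin{lemma}\label{lem:path}
For every $\tau\in R'$ there is a non-crossing graph $P_\tau$ on $R$ whose arcs lie in $\pi^{-1}(\tau)$ and which satisfies
\[
\val_w(P_\tau)=2w'(\tau)-|R_\tau|+\ell-1.
\]
\end{lemma}
\begin{proof}
Fix $a\in\pi^{-1}(\tau)$ and write $R_\tau=\{\rho_1,\dots,\rho_p\}$, where $a+s_iu\in\rho_i$ and $s_1<\dots<s_p$. Let $P_\tau$ be the path with consecutive vertices
\[
-\lambda,\ \rho_1,\ \dots,\ \rho_p,\ \lambda.
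\]
Its $p+1$ arcs consist of the rays through $a+su$ with $s$ in
\[
(-\infty,s_1),\ (s_1,s_2),\ \dots,\ (s_p,\infty),
\]
respectively. They are therefore pairwise disjoint subsets of $\pi^{-1}(\tau)$ and avoid every ray of $R$. Each $\rho_i$ belongs to two edges and each of $\pm\lambda$ to one, so the value equals $2w'(\tau)+\ell-(p+1)$.
\end{proof}

\begin{lemma}\label{lem:staircase}
Let $e=\{\tau,\eta\}\subseteq R'$ with $\eta\neq\pm\tau$. There is a graph $S_e$ on $R$ whose arcs are pairwise disjoint subsets of $\pi^{-1}(\tau+\eta)$ and which satisfies
\[
\val_w(S_e)\geq w'(\tau)+w'(\eta)-1.
\]
\end{lemma}
\begin{proof}
Fix $a\in\pi^{-1}(\tau)$ and $b\in\pi^{-1}(\eta)$. The vectors $a,b,u$ are linearly independent. Write $R_\tau=\{\rho_1,\dots,\rho_p\}$ and $R_\eta=\{\sigma_1,\dots,\sigma_q\}$, where
\[
a+s_iu\in\rho_i,\quad s_1<\dots<s_p,\qquad b+t_ju\in\sigma_j,\quad t_1<\dots<t_q.
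\]
Let $S_e$ consist of the $p+q-1$ edges $\{\rho_i,\sigma_j\}$ for which $(i,j)$ occurs in the sequence
\begin{equation}\label{eq:staircase}
(1,1),\ (2,1),\ \dots,\ (p,1),\ (p,2),\ \dots,\ (p,q).
\end{equation}
The arc of such an edge is
\[
\rho_i+\sigma_j=\{\alpha a+\beta b+(\alpha s_i+\beta t_j)u~:~\alpha,\beta>0\},
\]
which $\pi$ maps onto $\tau+\eta$. A point of this arc determines $\alpha$ and $\beta$. For fixed $\alpha,\beta>0$, the coefficient $\alpha s_i+\beta t_j$ strictly increases along \eqref{eq:staircase}. Hence the arcs are pairwise disjoint.

The edge $\{\rho_i,\sigma_j\}$ contributes $1+(w(\rho_i)-1)+(w(\sigma_j)-1)$ to the value. Both terms in parentheses are nonnegative, and every ray of $R_\tau\cup R_\eta$ lies in at least one edge. Consequently,
\[
\val_w(S_e)\geq(p+q-1)+(w'(\tau)-p)+(w'(\eta)-q)=w'(\tau)+w'(\eta)-1.\qedhere
\]
\end{proof}

With these two lemmas in hand, the induction is a matter of adding up.

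\begin{proof}[Proof of Theorem \ref{thm:graph}]
If $d=1$, then $|R|=2$, the required bound is $0$, and the empty graph attains it. Let $d\geq2$, keep the notation above, and abbreviate $W=w(R)$, $r=|R|$ and $r'=|R'|$. Since $w'(R')=W-\ell$, the induction hypothesis provides a non-crossing graph $G'$ on $R'$ with
\begin{equation}\label{eq:hypothesis}
\val_{w'}(G')\geq(2d-4)(W-\ell)-r'-2(d-1)(d-3).
\end{equation}
Define
\[
G=\bigcup_{\tau\in R'}P_\tau\ \cup\ \bigcup_{e\in G'}S_e.
\]

We check that $G$ is non-crossing. The map $\pi$ sends the arcs of $P_\tau$ into $\tau$, and the arcs of $S_e$ into the arc of $e$. As $G'$ is non-crossing, the rays of $R'$ and the arcs of $G'$ are pairwise disjoint. Thus arcs coming from different graphs in the union are disjoint; in particular, no edge occurs in two of these graphs. Arcs coming from the same graph are disjoint by Lemmas \ref{lem:path} and \ref{lem:staircase}. The arcs of $P_\tau$ avoid the rays of $R$ by Lemma \ref{lem:path}. So do the arcs of $S_e$, because $\pi$ sends each ray of $R$ to the origin or to a ray of $R'$, and the arc of $e$ meets neither.

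It remains to estimate the value. Summing Lemma \ref{lem:path} over $R'$ gives
\[
\sum_{\tau\in R'}\val_w(P_\tau)=2(W-\ell)-(r-2)+r'(\ell-1),
\]
while Lemma \ref{lem:staircase} gives $\sum_{e\in G'}\val_w(S_e)\geq\val_{w'}(G')$. Together with \eqref{eq:hypothesis}, this yields
\[
\val_w(G)\geq(2d-2)(W-\ell)+r'(\ell-2)-r+2-2(d-1)(d-3).
\]
Now $R'$ is symmetric and spans a space of dimension $d-1$, so $r'\geq2d-2$. Since $\ell\geq2$, we conclude that
\begin{align*}
\val_w(G)&\geq(2d-2)(W-2)-r+2-2(d-1)(d-3)\\
&=(2d-2)W-r-2d(d-2).\qedhere
\end{align*}
\end{proof}

\section{On a conjecture of Blokhuis and Seress}\label{sec:directions}
We now turn to directions. The following weakening of central symmetry is all that the lower bound needs.

\begin{definition}
A point $o\in\R^d$ is an \emph{antipodal center} of a finite set $F\subseteq\R^d$ if for every $x\in F\setminus\{o\}$ there is a $y\in F$ such that $o$ lies in the open segment between $x$ and $y$.
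\end{definition}

The point $o$ may or may not belong to $F$. On a line through $o$, neither the distances nor the numbers of points on the two sides have to agree.

\begin{theorem}\label{thm:directions}
Let $F$ be a finite set that affinely spans $\R^d$ and has an antipodal center $o$. Then
\[
\dir(F)\geq(d-1)\,|F\setminus\{o\}|-d(d-2).
\]
\end{theorem}
\begin{proof}
Translate $F$ so that $o=0$, and let $R$ be the set of rays that meet $F$. Then $R$ is symmetric and spanning. For $\rho\in R$ let $F_\rho=F\cap\rho$ and
\[
w(\rho)=\tfrac12\big(|F_\rho|+|F_{-\rho}|\big).
\]
This is a weight function with $w(R)=|F\setminus\{0\}|$. Let $G$ be the graph given by Theorem \ref{thm:graph}.

Every $\rho\in R$ contains the nonempty set $F_\rho-F_{-\rho}$ and is hence an oriented direction of $F$. Next, let $\{\rho,\sigma\}\in G$. We apply Lemma \ref{lem:basic}(i) once to $F_\rho\subseteq\rho$ and $-F_{-\sigma}\subseteq\sigma$, and once to $-F_{-\rho}\subseteq\rho$ and $F_\sigma\subseteq\sigma$. This shows that the number of oriented directions of $F$ inside $\rho+\sigma$ is at least
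\[
\max\big(|F_\rho|+|F_{-\sigma}|-1,\ |F_{-\rho}|+|F_\sigma|-1\big)\geq w(\rho)+w(\sigma)-1.
\]
Because $G$ is non-crossing, no oriented direction has been counted twice. Therefore
\[
2\dir(F)\geq|R|+\val_w(G)\geq(2d-2)\,|F\setminus\{0\}|-2d(d-2).\qedhere
\]
\end{proof}

The bipyramids mentioned in the introduction show that this cannot be improved.

\begin{corollary}\label{cor:exact}
Let $d\geq2$ and $n\geq2d$. The least number of directions of a centrally symmetric set of $n$ points that affinely spans $\R^d$ is $2(d-1)\lfloor n/2\rfloor-d(d-2)$. If such a set has no three collinear points, then it has at least $(d-1)n-d(d-2)$ directions.
\end{corollary}
\begin{proof}
The center of symmetry $o$ of such a set $F$ is an antipodal center, and $|F\setminus\{o\}|=2\lfloor n/2\rfloor$. The lower bound thus follows from Theorem \ref{thm:directions}. If no three points are collinear, then $o\notin F$, so $n$ is even and the second assertion follows.

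For the upper bound, write $2\lfloor n/2\rfloor=2k+2(d-2)$, where $k\geq2$. Let $Q$ be the vertex set of a regular $2k$-gon centered at the origin in the plane spanned by $e_1$ and $e_2$, and let
\[
F=Q\cup\{\pm e_3,\dots,\pm e_d\}.
\]
The set $Q$ has $2k$ directions. Since $Q=-Q$, every other direction of $F$ is spanned by one of the vectors
\[
e_i+x\quad(x\in Q,\ i\geq3),\qquad e_i\quad(i\geq3),\qquad e_i\pm e_j\quad(3\leq i<j).
\]
Hence
\begin{align*}
\dir(F)&\leq2k+2k(d-2)+(d-2)+(d-2)(d-3)\\
&=(d-1)\big(2k+2(d-2)\big)-d(d-2).
\end{align*}
If $n$ is odd, add the origin to $F$; this creates no new direction.
\end{proof}

\begin{remark}\label{rem:general}
For an arbitrary set $F$, one can choose an origin and apply Theorem \ref{thm:graph} to the rays that meet $F\cup(-F)$. However, an edge $\{\rho,\sigma\}$ only produces a direction when $F$ meets both $\rho$ and $-\sigma$, or both $-\rho$ and $\sigma$. Our construction does not guarantee enough edges of this kind, and so it does not prove the conjecture for sets without an antipodal center.
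\end{remark}

\section{Sumsets of centrally symmetric sets}\label{sec:sumsets}
We prove Theorem \ref{thm:B} in a form that also takes into account how many rays the set occupies.

\begin{theorem}\label{thm:sumsets}
Let $A=-A$ be a finite set that spans $\R^d$. Let $n=|A\setminus\{0\}|$, and let $r$ be the number of rays that meet $A$. Then
\[
|A+A|\geq
\begin{cases}
2dn-r-2d(d-2)+1&\text{if }0\in A,\\
2dn-2r-2d(d-2)+1&\text{if }0\notin A.
\end{cases}
\]
In particular, the inequalities of Theorem \ref{thm:B} hold.
\end{theorem}
\begin{proof}
Let $R$ be the set of rays that meet $A$, put $w(\rho)=|A\cap\rho|$, and take $G$ from Theorem \ref{thm:graph}. We count the elements of $A+A$ in three pairwise disjoint regions.
\begin{itemize}
\item[-] By Lemma \ref{lem:basic}(i), the arcs of $G$ together contain at least
\[
\val_w(G)\geq(2d-2)n-r-2d(d-2)
\]
elements of $A+A$.
\item[-] By Lemma \ref{lem:basic}(ii), a ray $\rho\in R$ contains at least $2w(\rho)-1$ elements of $A+A$, and at least $2w(\rho)$ if $0\in A$. In total, this gives $2n-r$ and $2n$ elements, respectively.
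\item[-] The origin lies in $A+A$.
\end{itemize}
Adding these numbers proves the displayed bound. The last assertion follows from $r\leq n$, since $n=|A|-1$ in the first case and $n=|A|$ in the second.
\end{proof}

\begin{proposition}\label{prop:sharp}
Let $d\geq2$. The bound in Theorem \ref{thm:B}\textup{(i)} is attained for every odd size from $2d+1$ to $6d-3$, and the bound in Theorem \ref{thm:B}\textup{(ii)} is attained for every even size from $2d$ to $4d-4$.
\end{proposition}
\begin{proof}
Given positive integers $m_1,\dots,m_{d-1}$ with sum $M$, let
\[
B=\{\pm(e_i+je_d)~:~1\leq i\leq d-1,\ 0\leq j<m_i\}.
\]
We sort sums by their image under the projection along $e_d$. The set $B+B$ has $2m_i-1$ elements over each of $\pm2e_i$. For $i<k$, it has $m_i+m_k-1$ elements over each of the four vectors $\pm e_i\pm e_k$. The number of its elements with nonzero image is therefore
\begin{equation}\label{eq:count}
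2\big(2M-(d-1)\big)+4\Big((d-2)M-\binom{d-1}2\Big)=(4d-4)M-2(d-1)^2.
\end{equation}

For (ii), choose all $m_i\in\{1,2\}$, not all equal to $1$, and let $A=B$. This set spans $\R^d$, and $|A|=2M$ takes every even value from $2d$ to $4d-4$. Exactly $3$ sums have image zero, so \eqref{eq:count} gives
\[
|A+A|=(4d-4)M-2(d-1)^2+3=(2d-2)|A|-2d^2+4d+1.
\]

For (i), choose all $m_i\in\{1,2,3\}$ and let $A=B\cup\{0,\pm e_d\}$. Now $|A|=2M+3$ takes every odd value from $2d+1$ to $6d-3$. Besides the sums counted in \eqref{eq:count}, there are $m_i+2$ sums over each of $\pm e_i$ and $5$ sums over zero. Hence
\begin{align*}
|A+A|&=(4d-4)M-2(d-1)^2+2M+4(d-1)+5\\
&=(2d-1)|A|-2d^2+2d+2.\qedhere
\end{align*}
\end{proof}

Theorem \ref{thm:B} also has a consequence for sets with no symmetry at all.

\begin{corollary}
Every finite set $F$ that affinely spans $\R^d$, where $d\geq1$, satisfies
\[
2\,|F+F|+|F-F|\geq4d\,|F|-2d^2+3.
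\]
Equality holds for the vertex set of a simplex.
\end{corollary}
\begin{proof}
The set $A=\{\pm(x,1)~:~x\in F\}$ is symmetric, spans $\R^{d+1}$, omits the origin and has $2|F|$ elements. Sorting sums by their last coordinate shows that $|A+A|=2|F+F|+|F-F|$. Now apply Theorem \ref{thm:B}(ii) in dimension $d+1$. For a simplex, both sides equal $2d^2+4d+3$.
\end{proof}

\begin{remark}\label{rem:gamma}
Let $A$ consist of the origin and the vectors $\pm(e_i-e_j)$, where $ij$ runs over the edges of a connected graph on $d+1$ vertices. The convex hull of $A$ is the symmetric edge polytope of the graph. It has a unimodular triangulation that is a cone over a triangulation of its boundary; see \cite[Section 2]{DJKV}. If the latter has $f_0$ vertices and $f_1$ edges, then $|A|=f_0+1$ and $|A+A|=1+2f_0+f_1$. The difference of the two sides in Theorem \ref{thm:B}(i) is thus
\[
f_1-(2d-3)f_0+2d(d-2),
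\]
which is the entry $\gamma_2$ of the $\gamma$-vector of the polytope. For these sets $A$, the inequality is therefore due to \cite[Theorem A]{DJKV}, where it is proved by deleting edges from the graph.
\end{remark}

\begin{remark}
The leading coefficient in Theorem \ref{thm:B}(i) is close to optimal for large sets as well. For
\[
A=\{0,\pm e_1,\dots,\pm e_{d-1}\}+\{je_d~:~-k\leq j\leq k\}
\]
one has $|A|=(2d-1)(2k+1)$ and $|A+A|=(2d^2-2d+1)(4k+1)$. As $k\to\infty$, the ratio $|A+A|/|A|$ tends to $2d-1+\frac1{2d-1}$. We do not know whether this is the smallest possible limit for large symmetric $d$-dimensional sets containing the origin.
\end{remark}

\end{document}
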